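\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Entropy or patterns]{Entropy or patterns: a converse to the entropy method for reaction--cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

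\begin{abstract}
A converse to the entropy method is proved for normally elliptic reaction--cross-diffusion systems with two or more species. Suppose that a system has no convex entropy and no large invariant regions. Then, in every smooth bounded domain of dimension at least three and for every small diffusivity, some smooth steady incompressible flow sustains a non-homogeneous steady state. We also show that a uniformly strict entropy exists if and only if there are no such steady states for the system and its small perturbations. For kinetics with a single non-degenerate equilibrium, this stationary property in one domain implies exponential entropy decay in all domains. For the herding model of J\"ungel, Kuehn, and Trussardi with an affine source, the common boundary of the entropy regime and the pattern regime is computed. The proof combines convex duality, degree theory, and iterated homogenization.
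\end{abstract}

\keywords{Entropy method, cross diffusion, pattern formation, invariant regions, Taylor dispersion, homogenization, information herding.}
\subjclass[2020]{35K57, 35B36, 35B40, 35B27}

\maketitle

\section{Introduction}

We consider reaction--cross-diffusion systems stirred by an incompressible flow:
\begin{equation}\label{eq}
 \pa_tu+b\cdot\na u=\sigma\diver(A(u)\na u)+F(u)\quad\mbox{in }\Omega,\qquad
 \na u\cdot\nu=0\quad\mbox{on }\pa\Omega .
\end{equation}
Here $u$ takes values in an open convex set $V\subset\R^n$, $\Omega\subset\R^d$ is a bounded domain with outer normal $\nu$, and $\sigma>0$. Decreasing $\sigma$ amounts to dilating the domain. A \emph{flow} is a smooth vector field $b$ with $\diver b=0$ and $b\cdot\nu=0$; it is independent of time unless stated otherwise. A \emph{pattern} is a smooth non-constant steady state of \eqref{eq}.

The entropy method \cite{Jue} starts from a convex function $h$ such that $h''A$ is positive semi-definite and $h'\cdot F\le0$. Then
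$$
 \frac{{\rm d}}{{\rm d}t}\int_\Omega h(u)\dd x
 =-\sigma\int_\Omega\na u:h''(u)A(u)\na u\dd x+\int_\Omega h'(u)\cdot F(u)\dd x\le0,
$$
and patterns are impossible if $h''A$ is positive definite. The flow drops out of this computation. It also drops out of the second classical global tool, the invariant regions of Chueh, Conley, and Smoller \cite{CCS}.

J\"ungel, Kuehn, and Trussardi \cite{JKT} asked what happens where the entropy method stops working. They studied the herding model
\begin{equation}\label{herd}
 A(u)=\begin{pmatrix}1&-g(u_1)\\ \delta&\kappa\end{pmatrix},\qquad
 F(u)=\begin{pmatrix}0\\ f(u_1)-\alpha u_2\end{pmatrix}
\end{equation}
with $b=0$, and tested the conjecture that the method fails because patterns appear. They found a gap between the range of their entropy estimate and the first bifurcation, and they asked for criteria that describe the validity range for whole classes of equations. The existence of entropies for $F=0$ was later studied by Chen and J\"ungel \cite{CJ} through matrix factorizations. Chen, J\"ungel, and Zhang \cite{CJZ} characterize it for two species when $h''A$ is required to be symmetric, and they exhibit systems without any entropy. They describe the general non-symmetric problem as open.

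We show that the conjecture becomes true, in the following sense, once the flows that the entropy cannot detect are admitted on the side of the patterns. Informally, our results are:
\begin{enumerate}
\item[(M1)] Entropies and invariant regions are the only obstructions to patterns. If neither is available, patterns exist in \emph{every} smooth bounded domain of dimension $d\ge3$. No genericity or symmetry is assumed, and conservation laws are allowed.
\item[(M2)] A uniformly strict entropy exists \emph{if and only if} patterns are absent for the system and its small perturbations.
\item[(M3)] If $F$ has a single, non-degenerate zero, this stationary property in one domain implies exponential entropy decay in all domains of all dimensions.
\item[(M4)] For \eqref{herd} with affine $f$, the entropy regime and the pattern regime meet at an explicit value of $\alpha$. This example shows that (M1) is false without flows.
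\end{enumerate}

Several ingredients come from earlier work. Feinberg and Lavine \cite{FL} derive thermodynamic entropies from the Kelvin--Planck law by the Hahn--Banach theorem. Our duality argument follows that idea and uses a variant of the attainable region of reactor design \cite{GHC}. Camar-Eddine and Seppecher \cite{CS} showed that high-contrast media in dimension $d\ge3$ can imitate resistor networks. We use the Mikado flows of \cite{DS} with explicit correctors, as Burczak, Sz\'ekelyhidi, and Wu \cite{BSW} do for a passive scalar; iterated homogenization of flows is also central in \cite{AV}. The persistence of solutions of nonlinear systems under homogenization is studied in \cite{Rec}. Finally, Taylor dispersion \cite{Tay} is known to destabilize particular reaction-diffusion models \cite{Vas,BMK}. The contribution of this paper is to turn the mere non-existence of an entropy into exact solutions of the given quasilinear system in a prescribed domain. We are not aware of an earlier result of this type.

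Section \ref{sec.main} contains the statements and an overview of the proofs. The duality argument is carried out in Section \ref{sec.ent}, and the patterns are constructed in Section \ref{sec.pat}. Section \ref{sec.herd} treats the herding model, and Section \ref{sec.out} lists open questions.

\medskip
{\small\textbf{Notation:} A matrix is \emph{normally elliptic} if its eigenvalues have positive real parts. Definiteness of a matrix refers to its symmetric part, and $|E|$ is the operator norm. We write $S$ for the linear span of $F(V)$ and $\Pi$ for the orthogonal projection onto $S$. The Hessian $h''$ of a convex function is a matrix-valued measure with trace $\Delta h$.}

\section{Main Results}\label{sec.main}

\subsection{Entropy Method}

The following assumptions hold throughout:
\begin{enumerate}
\item[(H1)] $\Omega\subset\R^d$, $d\ge3$, is a bounded domain with $C^\infty$ boundary.
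\item[(H2)] $V\subset\R^n$, $n\ge2$, is open and convex, $A$ and $F$ are smooth on $V$, and $A(v)$ is normally elliptic for all $v\in V$.
\end{enumerate}
An \emph{entropy} is a convex function $h:V\to\R$ such that
$$
 \xi\cdot h''A\xi\ge0\ \mbox{ as a measure for all }\xi\in\R^n,\qquad h'\cdot F\le0\ \mbox{ a.e.}
$$
It is \emph{trivial} if it is affine with gradient in $S^\perp$, that is, a linear conservation law. Every entropy yields a Lyapunov functional (Lemma \ref{lem.moll}). An \emph{invariant region} is a non-empty open convex set $R\subsetneq V$ that satisfies the conditions of \cite{CCS}: at almost every point of $V\cap\pa R$, the outer normal $\nu$ is an eigenvector of $A^\top$ and $\nu\cdot F\le0$.

\begin{theorem}[Entropy, invariant regions, or patterns]\label{thm.alt}
At least one of the following statements holds:
\begin{enumerate}
\item[(R1)] There is a non-trivial entropy on $V$.
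\item[(R2)] Every compact subset of $V$ is contained in an invariant region.
\item[(R3)] For every compact $K\subset V$ and all sufficiently small $\sigma>0$, there are a flow $b\in C_c^\infty(\Omega;\R^d)$ and a pattern $u\in C^\infty(\overline\Omega;V)$ with $K\subset\conv u(\overline\Omega)$.
\end{enumerate}
\end{theorem}

The theorem can be applied to any open convex subset of the physical state space. Its proof has three parts. First, we replace \eqref{eq} by finite networks of well-mixed tanks. Unless (R1) or (R2) holds, a separation argument gives a steady network that can correct any small error by a change of its rates. Second, we realize this network in an artificial high-contrast medium. The medium has the diffusion matrix $A(u)$ in a few tubes where $u$ varies little. Elsewhere all species diffuse equally, so that a maximum principle is available. Third, we generate the medium by stirring. Taylor dispersion turns a diffusion matrix $D$ into $D+cD^{-1}$. Hence, flows on finitely many scales can perform Newton's iteration $D\mapsto\frac12(D+D^{-1})$, which drives every normally elliptic matrix to the identity.

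The three cases may overlap, since an entropy can be degenerate. To obtain an equivalence, we allow small heterogeneities that respect the conservation laws and the constant steady states:
\begin{equation}\label{pert}
 b\cdot\na u=\sigma\diver\big((A(u)+E_1(x))\na u\big)+F(u)+\Pi E_2(x)F(u),\qquad \na u\cdot\nu=0,
\end{equation}
with smooth matrix fields $E_1$, $E_2$. We assume:
\begin{enumerate}
\item[(H3)] $K\subset V$ is compact and convex, and $0$ is an interior point of $\conv F(K)$ relative to $S$.
\end{enumerate}
This holds, for instance, if $F=0$ or if $F$ has a non-degenerate zero in the interior of $K$.

\begin{theorem}[Characterization of entropy structure]\label{thm.iff}
Under (H3), the following statements are equivalent:
\begin{enumerate}
\item[(E)] There are an open convex set $W$ with $K\subset W\Subset V$, a strictly convex $h\in C^1(W)$, and $\eta>0$ such that, on $W$ and for all $\xi\in\R^n$,
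\begin{equation}\label{strict}
 \xi\cdot h''A\xi\ge\eta|\xi|^2\Delta h,\qquad h'\cdot F\le-\eta|\Pi h'||F|.
\end{equation}
\item[(N)] There are an open convex set $W$ with $K\subset W\Subset V$ and $\eta>0$ such that, for all $\sigma>0$, all flows $b$, and all $|E_1|,|E_2|\le\eta$, every solution $u\in C^\infty(\overline\Omega;W)$ of \eqref{pert} is constant.
\end{enumerate}
If $F=0$, both are equivalent to the existence of a smooth convex $h$ with $h''A$ positive definite near $K$.

Suppose that $F$ has exactly one zero $u^*$ in $K$, that it is an interior point, and that $F'(u^*)$ is invertible. If (N) holds, then $h$ has its minimum at $u^*$, and there is $\chi>0$ such that
\begin{equation}\label{decay}
 \int(h(u(t))-h(u^*))\dd x\le{\rm e}^{-\chi t}\int(h(u(0))-h(u^*))\dd x
\end{equation}
for all $K$-valued classical solutions of \eqref{eq}, in all smooth bounded domains of any dimension, for all $\sigma>0$ and all time-dependent flows.
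\end{theorem}

In particular, (N) does not depend on $\Omega$. For some systems, the two regimes meet exactly without any perturbation.

\begin{corollary}[A common threshold]\label{cor}
Let $n=2$, let $A$ have no real eigenvalues in $V$, and let (H3) hold for some $K$. Replace $A$ by $A+\theta I$ with $\theta\ge0$. There is $\theta_{\rm c}\in[0,\infty]$, independent of $\Omega$, with the following property. For $\theta>\theta_{\rm c}$, there is a strictly convex entropy on $V$ and there are no patterns. For $\theta<\theta_{\rm c}$, all entropies on $V$ are trivial and (R3) holds.
\end{corollary}

\subsection{The Herding Model}

Consider \eqref{herd} on $V=(0,1)\times\R$. Let $f,g\in C^\infty([0,1])$, $g>0$ on $(0,1)$, $\gamma=\max g$, $\alpha,\kappa>0$, and $\delta>-\kappa/\gamma$. Then (H2) holds. We set $m=gf'/\alpha$.

\begin{theorem}[Herding]\label{thm.herd}
\leavevmode
\begin{enumerate}
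\item[(B1)] Let $m(s)\notin[-\kappa,1]$ for some $s\in(0,1)$, and fix a neighbourhood of $(s,f(s)/\alpha)$. For all small $\sigma$, there are a flow and a pattern with values in this neighbourhood.
\item[(B2)] Let $f$ be affine and $-\kappa<m<1$ on $(0,1)$. Then
$$
 h(u)=h_0(u_1)+\frac12\Big(u_2-\frac{f(u_1)}{\alpha}\Big)^2,\qquad
 h_0''=\frac{\kappa+\delta g+(1-m)(\kappa+m)}{g^2},
$$
is an entropy with $h''A$ positive definite. There are no patterns for any $\sigma$ and $b$.
\item[(B3)] If $m<1$ on $(0,1)$, there are no patterns with $b=0$.
\end{enumerate}
\end{theorem}

For affine $f$, the regimes therefore meet at $\alpha_{\rm c}=\gamma\max\{f',-f'/\kappa\}$, for every $\delta>-\kappa/\gamma$. The condition $m>1$ is the one behind the bifurcations found in \cite{JKT} for small $\alpha$. The condition $m<-\kappa$ is a second obstruction to the entropy method. By (B3), the unstirred stationary problem does not detect it.

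\section{Entropy Method -- Proofs}\label{sec.ent}

To treat Theorems \ref{thm.alt} and \ref{thm.iff} together, we fix $\eta\ge0$. The letter $E$ denotes a matrix with $|E|\le\eta$, and
$$
 A_E=A+E,\qquad F_E=F+\Pi EF.
$$
If $\eta>0$, we assume that $V$ is bounded, that $A$ is smooth near $\overline V$, and that all $A_E$ are normally elliptic on $\overline V$.

\subsection{Networks}

For a symmetric positive definite matrix $P$ and $0<c\le\frac12$, let $|\xi|_P^2=\xi\cdot P\xi$ and
$$
 \cM(P,c)=\big\{B\in\R^{n\times n}:\ \xi\cdot PB\xi\ge c(|\xi|_P^2+|B\xi|_P^2)\mbox{ for all }\xi\big\}.
$$
This set is compact and convex, contains $I$, and is invariant under inversion. By Lyapunov's theorem, every normally elliptic matrix lies in the interior of such a set.

Steady diffusion between two states $z$, $z'$ is described by
\begin{equation}\label{link}
 B(t)U'(t)=j\quad\mbox{on }(0,1),\qquad U(0)=z,\quad U(1)=z',
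\end{equation}
with an unknown constant flux $j\in\R^n$. If $B(t)\in\cM(P,c)$, then $j=(\int_0^1B^{-1}\dd t)^{-1}(z'-z)$, so that $|j|+\max|U-z|\le C|z'-z|$. If $B=A_E(U)$, the end point $U(1)$ is a smooth function of $(z,j)$, with $j$-derivative $A_E(z)^{-1}$ at $j=0$. The inverse function theorem thus provides a continuous $\varrho:V\to(0,\infty)$ with the following property. Call $(z,z')$ \emph{short} if $0<|z'-z|<\varrho(z)$. For each short pair and each $E$, there are an open ball $\cB\Subset V$ and a set $\cM=\cM(P,c)\supset A_E(\overline\cB)$ such that:
\begin{enumerate}
\item[(L1)] Every solution of \eqref{link} with measurable $B(t)\in\cM$ takes values in $\cB$.
\item[(L2)] For $B=A_E(U)$, there is exactly one solution with values in $\overline\cB$. Its flux $j=\Phi_E(z,z')$ is continuous in $(z,z')$ and equals $A_E(z)(z'-z)+O(|z'-z|^2)$, locally uniformly in $z$.
\end{enumerate}

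Let $\cY$ be the space of finitely supported maps $y:V\to\R^n$ with $\sum_zy(z)\in S$. We write $\xi\delta_z$ for the map with value $\xi$ at $z$ and zero elsewhere. A \emph{process} is an element of $\cY$ of one of three types:
\begin{align*}
 &\mbox{reactions:}&&F_E(z)\delta_z,\\
 &\mbox{cycles:}&&\textstyle\sum_{l=1}^k(z_{l+1}-z_l)\delta_{z_l}\quad\mbox{with distinct }z_1,\dots,z_k\mbox{ and }z_{k+1}=z_1,\\
 &\mbox{links:}&&\Phi_E(z,z')(\delta_z-\delta_{z'})\quad\mbox{with }(z,z')\mbox{ short}.
\end{align*}
For finite $Z\subset V$, let $\cY_Z$ consist of the elements of $\cY$ supported in $Z$. Let $\cC_Z$ be the convex cone generated by the processes supported in $Z$, and let $\cC=\bigcup_Z\cC_Z$. We call $Z$ \emph{complete} if $\cC_Z=\cY_Z$.

We use two elementary facts. A family that positively spans a finite-dimensional space contains a finite family that does so. For finite families, this property is stable under small perturbations.

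\begin{lemma}\label{lem.dual}
Let $K\subset V$ be compact and non-empty. Suppose that $\eta>0$ or that $K$ lies in no invariant region. Then there is a complete set $Z$ with $K\subset\operatorname{int}\conv Z$, or there is a function that is a non-trivial entropy for all pairs $(A_E,F_E)$.
\end{lemma}

\begin{proof}
Choose a finite set $Z_0\subset V$ with $K\subset\operatorname{int}\conv Z_0$. Call a finite set $Z\supset Z_0$ \emph{controlled} if every map $Z\setminus Z_0\to\R^n$ is the restriction of an element of $\cC_Z$. Let $\cU$ be the union of all controlled sets.

\emph{Step 1: Properties of $\cU$.} If $Z$ and $Z'$ are controlled, so is $Z\cup Z'$: first match the values on $Z'\setminus Z$ using $\cC_{Z'}$, then correct those on $Z\setminus Z_0$ using $\cC_Z$. The same argument gives:
\begin{enumerate}
\item[$(*)$] Let $z\in V$. If the values at $z$ of the processes supported in $\cU\cup\{z\}$ positively span $\R^n$, then $z\in\cU$.
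\end{enumerate}
Set $R=\operatorname{int}\conv\cU$. Applying $(*)$ to cycles of length two yields $R\subset\cU$. A controlled set stays controlled if a point outside $Z_0$ is moved slightly. Thus $\cU\setminus Z_0$ is open and hence contained in $R$.

\emph{Step 2: $\cU=V$.} Suppose that $R\ne V$. At almost every $z\in V\cap\pa R$, we have $z\notin Z_0$ and $R$ has a unique outer normal $\nu$. Such a point is not in $\cU$. If $\nu\cdot\xi<0$, then $z+t\xi\in R$ for small $t>0$. The values at $z$ of cycles of length two therefore generate the half-space $\{\nu\cdot\xi<0\}$. By $(*)$, no process supported in $\cU\cup\{z\}$ has a value at $z$ with positive $\nu$-component.

It follows that $\nu\cdot F(z)\le0$ and $\nu\cdot\Phi_E(z,z+t\xi)\le0$. Letting $t\to0$ gives $\nu\cdot A_E(z)\xi\le0$ whenever $\nu\cdot\xi<0$. So $\nu$ is an eigenvector of $A_E(z)^\top$ for every $E$. For $\eta>0$, this is impossible since $n\ge2$. For $\eta=0$, it makes $R$ an invariant region containing $K$, contrary to the assumption.

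\emph{Step 3: Separation.} If $\cY_{Z_0}\subset\cC$, finitely many processes generate a cone containing $\cY_{Z_0}$. By Step 2, they are supported in a controlled set, and this set is complete.

Otherwise, there is a linear functional $L\ne0$ on $\cY_{Z_0}$ with $L\le0$ on $\cC\cap\cY_{Z_0}$. Step 2 shows that $\cY=\cY_{Z_0}+\cC$. By the extension theorem of M.~Riesz, $L$ extends to $\cY$ with $L\le0$ on $\cC$. We may write $L(y)=\sum_zw(z)\cdot y(z)$ for some $w:V\to\R^n$.

The inequalities for the cycles say that $w$ is cyclically monotone. Hence, there is a convex $h:V\to\R$ with $w(z)\in\pa h(z)$ for all $z$ \cite[Theorem 24.8]{Roc}. Since $L\ne0$, the map $w$ is not a constant in $S^\perp$. The reactions give $h'\cdot F_E\le0$ a.e. The links give
$$
 \frac{w(z+t\xi)-w(z)}{t}\cdot\frac{\Phi_E(z,z+t\xi)}{t}\ge0 .
$$
As $t\to0$, the first factor converges weakly* in the sense of measures to $h''\xi$, since $h'\in BV_{\rm loc}$. The second one converges locally uniformly to $A_E\xi$. Thus $\xi\cdot h''A_E\xi\ge0$.
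\end{proof}

The following result is proved in Section \ref{sec.pat}.

\begin{proposition}\label{prop.real}
Let $Z$ be a complete set with at least two points. For all sufficiently small $\sigma>0$, there are a compactly supported flow $b$, smooth fields $|E_1|,|E_2|\le\eta$, and a solution $u\in C^\infty(\overline\Omega;V)$ of \eqref{pert} with $Z\subset\conv u(\overline\Omega)$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm.alt}}

Take $\eta=0$ and suppose that (R1) and (R2) fail. After enlarging $K$, it lies in no invariant region. Lemma \ref{lem.dual} provides a complete set, and Proposition \ref{prop.real} gives (R3). \qed

\subsection{Proof of Theorem \ref{thm.iff} and Corollary \ref{cor}}

We first justify the entropy computation for non-smooth $h$. We write $h''=H\,\Delta h$, where $H$ is symmetric positive semi-definite with $\tr H=1$.

\begin{lemma}\label{lem.moll}
{\rm(a)} Let $h$ be an entropy and $u$ a classical solution of \eqref{eq}, in any dimension and with a possibly time-dependent flow. Then $\int h(u)\dd x$ is non-increasing. If $h\in C^1$, its distributional time derivative is at most $\int h'(u)\cdot F(u)\dd x$.

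{\rm(b)} Let $h$ be convex and not affine on an open convex set $W\Subset V$, and let the first inequality in \eqref{strict} hold with $\eta>0$. Then $h$ is strictly convex and of class $C^1$. If $u\in C^\infty(\overline\Omega;W)$ solves \eqref{pert} with $|E_1|\le\eta/2$ and $h'(u)\cdot F_{E_2}(u)\le0$, then $u$ is constant.
\end{lemma}

\begin{proof}
Let $h_s$ be the mollification of $h$ at scale $s$. All estimates are on compact sets.

(a) We have $|h_s'|\le C$, $\Delta h_s\le C/s$, and $h_s'\cdot F\le Cs$. The matrix $A$ varies by $O(s)$ on the support of the mollifier. The Cauchy--Schwarz inequality for $h''$ therefore gives
$$
 \xi\cdot h_s''A\xi\ge-(\xi\cdot h_s''\xi)^{1/2}(Cs^2|\xi|^2\Delta h_s)^{1/2}\ge-Cs^{1/2}|\xi|(\xi\cdot h_s''\xi)^{1/2}.
$$
Moreover, $\int\na u:h_s''(u)\na u\dd x=-\int h_s'(u)\cdot\Delta u\dd x$ is bounded in $s$. We test \eqref{eq} with $h_s'(u)$ and let $s\to0$.

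(b) The assumption implies $H\ge c_0I$ for some $c_0>0$, so $c_0\Delta h_s\,I\le h_s''\le\Delta h_s\,I$. We integrate along segments and let $s\to0$. Since subgradients are convex combinations of limits of gradients, every selection $w$ of $\pa h$ satisfies
$$
 (w(z)-w(z'))\cdot(z-z')\ge c_0|w(z)-w(z')||z-z'| .
$$
By Kovalev's theorem \cite{Kov}, a non-constant map with this property on a convex domain in $\R^n$, $n\ge2$, is locally quasisymmetric. In particular, it is continuous and locally injective. Hence $h$ is $C^1$ and strictly convex.

For small $s$, we have $\xi\cdot h_s''(A+E_1)\xi\ge\frac\eta4|\xi|^2\Delta h_s$. Testing \eqref{pert} with $h_s'(u)$ shows that $\int(\Delta h_s)(u)|\na u|^2\dd x\to0$. If $u$ is not constant, there is a ball on which $|\na u|\ge c>0$. On this ball, $\na(h_s'(u))\to0$ in $L^1$. So $h'(u)$, and therefore $u$, is constant there, a contradiction.
\end{proof}

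\begin{proof}[Proof of Theorem \ref{thm.iff}]
By Lemma \ref{lem.moll}(b), (E) implies (N) with $\eta/2$ in place of $\eta$.

Assume (N), and decrease $\eta$ so that all $A_E$ are normally elliptic on $\overline W$. We apply Lemma \ref{lem.dual} and Proposition \ref{prop.real} with $W$ in place of $V$; by (H3), the space $S$ is unchanged. The first alternative of the lemma contradicts (N). So there is a non-trivial entropy $h$ for all $(A_E,F_E)$, and it is not affine by (H3). Optimizing over a countable dense set of matrices $E$ gives
$$
 h'\cdot F\le-\eta|\Pi h'||F|\ \mbox{ a.e.},\qquad
 \xi\cdot HA\xi\ge\eta|H\xi||\xi|\ \mbox{ for all }\xi,\ \Delta h\mbox{-a.e.}
$$
A symmetric matrix $H\ne0$ with the last property is invertible. Indeed, let $H\xi_0=0$, $\xi_0\ne0$, and $H\xi_1\ne0$. Taking $\xi=\xi_0+t\xi_1$ and $t\to0^\pm$ would give $\pm H\xi_1\cdot A\xi_0>0$ for both signs. By compactness, $H\ge c_0I$ with a uniform $c_0>0$. This yields \eqref{strict} with a smaller $\eta$, and Lemma \ref{lem.moll}(b) completes the proof of (E).

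If $F=0$ and (E) holds, then $h_s''A$ is positive definite near $K$ for small $s$. The converse follows from compactness.

For the last assertion, the inequality $h'\cdot F\le0$ near $u^*$ and the invertibility of $F'(u^*)$ imply $h'(u^*)=0$. Since $\Pi=I$ and $|F(v)|\ge c|v-u^*|$ on $K$, convexity gives
$$
 h'(v)\cdot F(v)\le-\eta c|h'(v)||v-u^*|\le-\eta c\,(h(v)-h(u^*)).
$$
Lemma \ref{lem.moll}(a) yields \eqref{decay} with $\chi=\eta c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\theta_{\rm c}$ be the infimum of all $\theta\ge0$ for which a non-trivial entropy exists. There are no invariant regions, because $A^\top$ has no real eigenvector. So (R3) holds for $\theta<\theta_{\rm c}$.

If $\theta>\theta_{\rm c}$, take a non-trivial entropy $h$ for some $\theta'<\theta$. It is not affine by (H3). If $H=\nu\nu^\top$ had rank one, then $H(A+\theta'I)\ge0$ would make $\nu$ an eigenvector of $A^\top$. By compactness, $H\ge c_WI$ on every $W\Subset V$, and hence $H(A+\theta I)\ge(\theta-\theta')c_WI$. We apply Lemma \ref{lem.moll}(b) on convex sets $W$ exhausting $V$.
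\end{proof}

\section{Construction of Patterns -- Proofs}\label{sec.pat}

\subsection{A fixed-point index}

Let $\cX$ be the closure of $C^\infty(\overline\Omega;\R^n)$ in $C^{1/4}(\overline\Omega;\R^n)$. Let $\cO\subset\cX\times\R^N$ be a bounded open set whose functions take values in a fixed compact subset of $V$. We seek $(u,\pi)\in\cO$ with $u\in H^1$ and
\begin{equation}\label{gen}
 \int_\Omega\cA(x,u,\pi)\na u:\na\zeta\dd x=\int_\Omega G(x,u,\pi)\cdot\zeta\dd x\quad\mbox{for all }\zeta\in H^1,\qquad\Gamma(u,\pi)=0.
\end{equation}
Here $\cA=(\cA^{kl})$ is a $d\times d$ array of $n\times n$ matrices. The functions $\cA$ and $G$ are continuous, and the $\R^N$-valued map $\Gamma$ is continuous with respect to uniform convergence. We assume \emph{ellipticity}: at each point there is a symmetric positive definite $P$ with $\sum_{k,l}\xi_k\cdot P\cA^{kl}\xi_l>0$ for $(\xi_k)\ne0$.

We write $a\otimes D$ for the array $(a^{kl}D)$. A \emph{stream matrix} is a skew-symmetric $d\times d$ matrix $\psi(x,\pi)$ that is continuous, and smooth in $x$. A term $\psi\otimes I$ does not affect ellipticity. If $\psi$ has compact support in $\Omega$, this term is the weak form of $b\cdot\na u$ for the flow $b^l=-\sum_k\pa_k\psi^{kl}$.

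For $(v,\pi)\in\overline\cO$, let $T(v,\pi)=(u,\pi+\Gamma(v,\pi))$, where
\begin{equation}\label{lin}
 \int_\Omega\big(\cA(x,v,\pi)\na u:\na\zeta+\lambda(u-v)\cdot\zeta\big)\dd x=\int_\Omega G(x,v,\pi)\cdot\zeta\dd x\quad\mbox{for all }\zeta\in H^1 .
\end{equation}
The functions $v$ are equicontinuous. A partition of unity therefore gives matrices $P(x)$ with uniform Lipschitz and ellipticity bounds. After replacing $\zeta$ by $P\zeta$, problem \eqref{lin} is uniformly coercive for every continuous weight $\lambda(x,\pi)\ge\lambda_0$, if $\lambda_0$ is large. So $T$ is well defined. Steps 2 and 3 of the next proof, with $\cA_\ell=\cA$, show that $T$ is continuous and compact. Its fixed points are the solutions of \eqref{gen}.

We call $\cA$ \emph{good} if \eqref{gen} has no solution on $\pa\cO$ and the fixed-point index \cite{GD} of $T$ on $\cO$ is not zero. By homotopy invariance, this does not depend on $\lambda$. If $\cA$ is good, \eqref{gen} has a solution.

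\begin{lemma}\label{lem.pers}
Let $\cA$ be good.
\begin{enumerate}
\item[(a)] It remains good under uniformly small changes of $\cA$ and $G$.
\item[(b)] Let $\cA=I\otimes D+(\sum_jc_j^2e_je_j^\top)\otimes D^{-1}+\psi\otimes I$, where $D(x,v,\pi)$ is continuous and normally elliptic, the sum is finite, $e_j\in\mathbb Z^d\setminus\{0\}$, and the $c_j(x,\pi)$ are continuous, and smooth in $x$. Then $I\otimes D+\psi'\otimes I$ is good for some stream matrix $\psi'$.
\item[(c)] If $\cA=\cA^0+\psi\otimes I$, then $\cA^0+\psi'\otimes I$ is good for some compactly supported stream matrix $\psi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Approximating coefficients.} In each case we define coefficients $\cA_\ell$ and show that they are good for small $\ell>0$. In case (a), take any $\cA_\ell\to\cA$ and $G_\ell\to G$ uniformly. In case (c), multiply $\psi$ by $\chi_0(\operatorname{dist}(x,\pa\Omega)/\ell)$, where $\chi_0$ is smooth, vanishes on $[0,1]$, and equals one on $[2,\infty)$.

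In case (b), since $d\ge3$, the torus $\R^d/\mathbb Z^d$ contains disjoint closed lines with directions $e_j$. Choose smooth periodic functions $\omega_j$ with disjoint supports, $e_j\cdot\na\omega_j=0$, and $\int|\na\omega_j|^2\dd y=1$. Set
$$
 \cA_\ell=I\otimes D+\Big(\psi+\sum_jc_j\Psi_j(x/\ell)\Big)\otimes I,\qquad
 \Psi_j=\na\omega_j\,e_j^\top-e_j\na\omega_j^\top .
$$
For a mean gradient $\Xi\in\R^{n\times d}$ with columns $\Xi_k$, the corrector is $-\sum_jc_j\omega_jD^{-1}\Xi e_j$. Indeed, $\psi$ is constant in the cell problem and does not enter it. The remaining flux has the columns
$$
 D\Xi_k+\sum_je_j^k\big(c_j^2|\na\omega_j|^2D^{-1}\Xi e_j-c_j\Xi\na\omega_j\big).
$$
It is divergence-free, because the $j$th bracket is constant in the direction $e_j$. Taking its mean shows that the homogenized coefficient is $\cA$.

Now let $\ell\to0$ along a sequence and let $(v_\ell,\pi_\ell)\in\overline\cO$. We may assume that $v_\ell\to v$ uniformly and $\pi_\ell\to\pi$. The corresponding solutions $u_\ell$ of \eqref{lin}, with coefficient $\cA_\ell$ and a common large $\lambda$, are bounded in $H^1$. They converge weakly to the solution for $(\cA,v,\pi)$. In cases (a) and (c), this follows from the bounded pointwise convergence of the coefficients. In case (b), it is locally periodic homogenization \cite{All}; the cell problem is uniquely solvable because it is coercive after multiplication by $P$.

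\emph{Step 2: A uniform H\"older estimate.} We use the compactness method of Avellaneda and Lin \cite{AL}. Each $u_\ell$ is bounded, as its coefficient is continuous. It solves $-\diver(\cA_\ell\na u_\ell)=g_\ell$ with the natural boundary condition, where $\|g_\ell\|_\infty\le C(1+\|u_\ell\|_\infty)$. Set
$$
 e(x,r)=\min_{\xi\in\R^n}\Big(r^{-d}\int_{\Omega\cap B_r(x)}|u_\ell-\xi|^2\dd y\Big)^{1/2}+r\|g_\ell\|_\infty .
$$
We claim that there are $\theta\in(0,\frac14)$ and $M\ge1$ such that, for all $x\in\overline\Omega$,
\begin{equation}\label{camp}
 e(x,\theta r)\le\theta^{1/2}e(x,r)\qquad\mbox{if }\ell,r\le1/M\mbox{ and }r/\ell\notin[1/M,M].
\end{equation}

If this fails for a given $\theta$ and all $M$, there are counterexamples with $x\to x_0$, $\ell\to0$, $r\to0$, and $r/\ell\to0$ or $\infty$. Rescale $B_r(x)$ to $B_1$, subtract the mean, and divide by $e(x,r)$. The right-hand sides tend to zero. Along a subsequence, the domains converge to the intersection of $B_1$ with a half-space whose closure contains $0$. Caccioppoli's inequality, with the constant matrix $P(x_0)$, gives weak $H^1$ and strong $L^2$ convergence in $B_{1/2}$, up to the boundary.

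The limit solves a homogeneous system with constant coefficients and the natural boundary condition. Indeed, if $r/\ell\to0$, the rescaled coefficients converge uniformly along a subsequence. If $r/\ell\to\infty$, the argument of Step 1 applies to them. All limit coefficients lie in a compact set of elliptic arrays. So the limit is Lipschitz in $B_{1/4}$ with a constant independent of $\theta$. Hence $\limsup e(x,\theta r)/e(x,r)\le C_0\theta$, which is a contradiction if $C_0\theta<\theta^{1/2}$.

We iterate \eqref{camp} over the radii $\theta^k/M$. The number of excluded radii is bounded independently of $\ell$, and each costs a fixed factor. Campanato's criterion gives $\|u_\ell\|_{C^{1/2}}\le C(\|u_\ell\|_{L^2}+\|g_\ell\|_\infty)$. By interpolation, $(u_\ell)$ is bounded in $C^{1/2}(\overline\Omega)$.

\emph{Step 3: Conclusion.} The space $C^{1/2}$ embeds compactly in $\cX$, so the convergence in Step 1 holds in $\cX$. The same is true, with the same limit, if $\cA_\ell$ is replaced by $\cA$. As the sequence $(v_\ell,\pi_\ell)$ was arbitrary, the maps $T_\ell$ converge to $T$ uniformly on $\overline\cO$. Their indices therefore agree with that of $T$ for small $\ell$.
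\end{proof}

\subsection{Newton's iteration}

The set $\cM(P,c)$ consists of the matrices whose Cayley transform $(B-I)(B+I)^{-1}$ has $P$-operator norm at most $q=\sqrt{(1-2c)/(1+2c)}<1$. The step $B\mapsto\frac12(B+B^{-1})$ squares the Cayley transform. This is the classical iteration for the matrix sign function \cite{Rob}.

We need a version that stops after a variable number of steps. Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, with $\vartheta=1$ on $[0,\frac12]$ and $\vartheta=0$ on $[1,\infty)$. For $\tau\in[0,1]$, define $N_k=N_k(\tau,B)$ by
$$
 N_0=B,\qquad N_{k+1}=\frac{N_k+\vartheta_k^2N_k^{-1}}{1+\vartheta_k^2},\qquad\vartheta_k=\vartheta(2^k\tau).
$$
Every set $\cM(P,c)$ is invariant under these steps. If $2^k\tau\ge1$, the sequence is constant from $k$ on. If $2^k\tau<1$, the first $k$ steps are full Newton steps, and all later Cayley transforms have norm at most $q^{2^k}$. Hence $N_k$ converges uniformly on $[0,1]\times\cM(P,c)$ to a continuous map $N_\infty$ with
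$$
 N_\infty(0,B)=I,\qquad N_\infty(1,B)=B,\qquad N_\infty(\tau,B)\in\cM(P,c).
$$

\begin{lemma}\label{lem.newton}
Let $\hat A(x,v,\pi)$ be continuous and normally elliptic. Let $\tau(x,\pi)\in[0,1]$ and the symmetric positive definite matrix $a(x,\pi)$ be continuous, and smooth in $x$. Suppose that $a\otimes N_\infty(\tau,\hat A)+\psi\otimes I$ is good. Then for every sufficiently small $\sigma>0$, there is a compactly supported stream matrix $\psi'$ such that $\sigma I\otimes\hat A+\psi'\otimes I$ is good.
\end{lemma}

\begin{proof}
We omit the stream matrices, which change in every step. We first claim that if $a\otimes D$ is good, with $D$ normally elliptic, then so is $\sigma I\otimes D$ for all small constants $\sigma>0$.

By Nash's lemma (see \cite{DS}), on a compact set of symmetric positive definite matrices one can write $a=\sum_jc_j(a)^2e_je_j^\top$ with smooth $c_j$ and finitely many $e_j\in\mathbb Z^d$. By Lemma \ref{lem.pers}(a),
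$$
 a\otimes D+\eps I\otimes D^{-1}=I\otimes(\eps D^{-1})+\eps a\otimes(\eps D^{-1})^{-1}
$$
is good for small $\eps$. By part (b), $\eps I\otimes D^{-1}$ is good. The same argument, applied to this coefficient, proves the claim.

By part (a), $a\otimes N_k$ is good for large $k$. If $a\otimes N_{k+1}$ is good, the claim shows that
$$
 \sigma I\otimes N_{k+1}=I\otimes D+c^2I\otimes D^{-1},\qquad D=\frac{\sigma N_k}{1+\vartheta_k^2},\quad c=\frac{\sigma\vartheta_k}{1+\vartheta_k^2},
$$
is good. By part (b), so is $I\otimes D$, which has the form $a'\otimes N_k$. We descend to $N_0=\hat A$, use the claim once more, and apply part (c).
\end{proof}

\subsection{Proof of Proposition \ref{prop.real}}

\emph{Step 1: The rates.} Let $Z=\{z_i\}$. Choose finitely many processes that positively span $\cY_Z$, including all cycles of length two. Some combination of them with strictly positive weights vanishes. After scaling it, we can choose weights that are affine functions of $p\in\cY_Z$, are positive for $|p|\le2$, and give the combination $p$. At the point $z_i$, this reads
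\begin{equation}\label{node}
 \sum_{k:\,i(k)=i}\mu_kF_{E_k}(z_i)+\sum_{j\ne i}q_{ij}(z_j-z_i)+\sum_{e\ {\rm starts\ at}\ i}c_e\Phi_e-\sum_{e\ {\rm ends\ at}\ i}c_e\Phi_e=p_i .
\end{equation}
Here $\mu_k$ is the weight of the $k$th reaction, located at $z_{i(k)}$. The link $e$ has weight $c_e$ and flux $\Phi_e$, and $E_e$, $\cB_e$, $\cM_e$, $P_e$ are its data from (L1)--(L2). Finally, $q_{ij}>0$ is the total weight of the cycles in which $z_j$ follows $z_i$. In particular, $\sum_jq_{ij}=\sum_jq_{ji}$.

For each pair $i<j$, we introduce a \emph{mixing edge} $e$ from $i$ to $j$ with
$$
 q_e=q_{ji}-q_{ij},\qquad c_e=\frac{q_{ji}-q_{ij}}{\log q_{ji}-\log q_{ij}}\quad(c_e=q_{ij}\mbox{ if }q_e=0).
$$
The solution of $c_eU''=q_eU'$, $U(0)=z_i$, $U(1)=z_j$ then satisfies
\begin{equation}\label{SG}
 c_eU'(0)=q_{ij}(z_j-z_i),\qquad c_eU'(1)=q_{ji}(z_j-z_i).
\end{equation}

\emph{Step 2: The medium.} Inside a ball $B_0\Subset\Omega$, choose disjoint closed balls $T_i$, the \emph{tanks}. For each link and each mixing edge from $i$ to $j$, choose a \emph{tube}. This is a smoothly embedded cylinder with coordinates $y=(y_1,y')\in[0,1]\times\overline{B'}$, where $B'\subset\R^{d-1}$ is a ball of unit volume. It meets the tanks exactly in its faces $\{y_1=0\}\subset\pa T_i$ and $\{y_1=1\}\subset\pa T_j$. Since $d\ge3$, the tubes can be taken disjoint. A \emph{graph function} is a Lipschitz function on $\overline\Omega$ that is constant on each tank and depends only on $y_1$ in each tube.

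Let $a_\eps^0=\eps^{-1}I$ in the tanks. In the tube $e$, define the symmetric matrix $a_\eps^0$ by
$$
 a_\eps^0\na\zeta\cdot\na\zeta\dd x=\big(c_e|\pa_{y_1}\zeta|^2+\eps^{-1}|\na_{y'}\zeta|^2\big)\dd y .
$$
Set $a_\eps^0=0$ elsewhere. By a partition of unity, there is a smooth symmetric positive definite $a_\eps(x,p)\ge a_\eps^0$ with $\int_\Omega|a_\eps-a_\eps^0|\dd x\le\eps$, which equals $a_\eps^0$ in each tank and tube at distance greater than $\eps$ from its boundary.

Fix $\omega\in C_c^\infty(B')$ with integral one. In the mixing tubes, define a divergence-free field $b_0$ by $b_0\cdot\na\zeta\dd x=q_e\omega(y')\pa_{y_1}\zeta\dd y$. The net flux out of $T_i$ is $\sum_j(q_{ji}-q_{ij})=0$. Solving a divergence equation in each tank, we extend $b_0$ to a smooth flow supported in the tanks and mixing tubes. By the Poincar\'e lemma with compact supports, it has a stream matrix $\psi$ supported in $B_0$. Both can be chosen linear in $(q_e)$.

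Choose a smooth field $|E_1(x)|\le\eta$ that equals $E_e$ in each link tube, and set $\hat A=A(v)+E_1(x)$. Let $\tau:\Omega\to[0,1]$ be smooth and compactly supported in the interiors of the link tubes. We require that $\{\tau\ne1\}$ has $y$-measure at most $\delta_0$ in each link tube, where $\delta_0$ is fixed below independently of $\eps$. In the interior of the link tube $e$, choose a compact coaxial cylinder $Q_e$ whose interior contains the part of $\operatorname{supp}\tau$ in this tube. Let $\varphi_i\ge0$ be smooth, compactly supported in the interior of $T_i$, and of integral one.

We introduce multipliers $\Lambda_i\in\R^n$ and set $\pi=(p,\Lambda)$. For $s\in[0,1]$, consider the differential equation in \eqref{gen} with
\begin{equation}\label{med}
 \cA=a_\eps\otimes N_\infty(s\tau,\hat A)+\psi\otimes I,\qquad
 G=s\sum_k\mu_k\varphi_{i(k)}F_{E_k}(u)+\sum_i\Lambda_i\varphi_i,
\end{equation}
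together with the constraints
\begin{equation}\label{mean}
 \int_\Omega\varphi_iu\dd x=z_i\quad\mbox{for all }i .
\end{equation}
Let $K'\subset V$ be a compact convex set whose interior contains $Z$ and all $\overline\cB_e$. Let $[u]_e$ be the $C^{1/4}$ seminorm on $Q_e$ in the stretched variables $(y_1/\sqrt\eps,y')$, taken over pairs at stretched distance at most one. We define $\cO$ by
\begin{equation}\label{O}
 u(\overline\Omega)\subset\operatorname{int}K',\quad u(Q_e)\subset\cB_e,\quad[u]_e<1\quad\mbox{for all links }e,
\end{equation}
and by $|p|<1$, $|\Lambda|<C_1$, $\|u\|_\cX<C_2$. The constants $C_1$ and $C_2=C_2(\eps)$ are chosen in the next step.

\emph{Step 3: A priori estimates.} Consider solutions of \eqref{med}--\eqref{mean} with $s\in[0,1]$ and $|p|\le1$ that satisfy the non-strict version of \eqref{O}. We claim that for small $\eps$ they satisfy \eqref{O} itself, that $\Lambda$ and $\|u\|_\cX$ are bounded, and that
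\begin{equation}\label{Lam}
 |\Lambda+p|<\tfrac12\qquad\mbox{if }s=1 .
\end{equation}

Let $\cE=\int_\Omega(a_\eps\otimes I)\na u:\na u\dd x$. A fixed graph function has bounded energy as $\eps\to0$, and $a_\eps\ge cI$ on the support of $b_0$. Testing with graph functions that are non-zero on only one tank gives $|\Lambda|\le C(1+\cE^{1/2})$. Next, take a symmetric positive definite graph function $P(x)$ that equals $P_e$ on $Q_e$. We have $N_\infty\in\cM_e$ on $Q_e$, and $N_\infty=I$ outside these cylinders. Testing with $Pu$ therefore gives $\cE\le C(1+\cE^{1/2}+|\Lambda|)$. Thus $\cE$ and $\Lambda$ are bounded independently of $\eps$, and we choose $C_1$ above this bound.

Take any sequence of such solutions with $\eps\to0$, and pass to a subsequence along which $(s,p,\Lambda)$ converges. The energy bound and \eqref{mean} give $u\to z_i$ in $H^1(T_i)$. Near $\operatorname{supp}\varphi_i$, we have $-\Delta u+\eps b_0\cdot\na u=O(\eps)$, so the convergence is uniform on $\operatorname{supp}\varphi_i$. In a tube from $i$ to $j$, a subsequence converges weakly in $H^1$ to a function $U(y_1)$. Its traces are $U(0)=z_i$ and $U(1)=z_j$.

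In a link tube, the Dirichlet integral of $u$ in the stretched variables is $O(\sqrt\eps)$. In these variables, $u$ solves a homogeneous system on a neighbourhood of $Q_e$ of fixed width. Its coefficients are uniformly elliptic after multiplication by $P_e$, and they are equicontinuous because $[u]_e\le1$. Interior H\"older estimates give $[u]_e=O(\eps^{1/4})$. The cross-sectional averages of $u$ over $Q_e$ are bounded in $H^1$ as functions of $y_1$. Consequently, $u\to U$ uniformly on $Q_e$.

We now pass to the limit in the equation, tested with a graph function $\zeta$ with tank values $\zeta_i$. The contribution of $a_\eps-a_\eps^0$ is $O((\eps\cE)^{1/2})$, and the drift terms in the tanks vanish in the limit. We obtain
\begin{align*}
 &\sum_{\rm mixing}\int_0^1(c_eU'\cdot\zeta'+q_eU'\cdot\zeta)\dd y_1+\sum_{\rm links}\int_0^1c_eB_eU'\cdot\zeta'\dd y_1\\
 &\qquad=\sum_i\Big(s\sum_{k:\,i(k)=i}\mu_kF_{E_k}(z_i)+\Lambda_i\Big)\cdot\zeta_i,
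\end{align*}
where
$$
 B_e(y_1)=\int_{B'}N_\infty\big(s\tau(y),A_{E_e}(U(y_1))\big)\dd y'\in\cM_e .
$$
In a link tube, $B_eU'=j_e$ is therefore constant, and $U$ takes values in $\cB_e$ by (L1). Hence $u(Q_e)\subset\cB_e$ for small $\eps$.

If $s=1$, then $\|B_e-A_{E_e}(U)\|_{L^1}\le C\delta_0$, where $C$ depends only on $\cM_e$. By the Arzel\`a--Ascoli theorem and the uniqueness in (L2), this forces $|j_e-\Phi_e|$ to be arbitrarily small if $\delta_0$ is small. Integrating by parts and using \eqref{node} and \eqref{SG}, we find that $\Lambda_i+p_i$ is a sum of terms $\pm c_e(j_e-\Phi_e)$. We fix $\delta_0$, depending only on the network, such that $|\Lambda+p|\le\frac14$ for every such limit. This proves \eqref{Lam}.

On the compact set $\Sigma=\bigcup_i\operatorname{supp}\varphi_i\cup\bigcup_eQ_e$, the values of $u$ now lie in $\operatorname{int}K'$. Outside $\Sigma$, every component solves the same scalar equation $-\diver(a_\eps\na u)+b_0\cdot\na u=0$. Testing with $\xi(\xi\cdot u-t)_+$, where $\xi\in\R^n$ and $t>\max_\Sigma\xi\cdot u$, shows that $u(\overline\Omega)\subset\conv u(\Sigma)\subset\operatorname{int}K'$. This proves \eqref{O}.

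We fix such a small $\eps$. The coefficients $x\mapsto\cA(x,u(x),\pi)$ are then equicontinuous, so $u$ is bounded in $C^{1/2}(\overline\Omega)$. We choose $C_2$ above the resulting bound in $\cX$.

For $s=0$, the claim holds without assuming \eqref{O}. Indeed, $N_\infty=I$, testing with $u$ gives $\cE=\sum_i\Lambda_i\cdot z_i$, and the remaining arguments are unchanged.

\emph{Step 4: The index.} Let $\Pi_Z$ be the orthogonal projection onto $\cY_Z$. We complete \eqref{med}, with $s=1$, by
$$
 \Gamma(u,\pi)=\Big(\Pi_Z\Lambda,\ \Big(\int_\Omega\varphi_iu\dd x-z_i\Big)_i\Big).
$$
By Step 3, a solution of \eqref{med}--\eqref{mean} on $\pa\cO$ has $|p|=1$.

We deform the first component of $\Gamma$ into $-p$ through $(1-t)\Pi_Z(\Lambda+p)-p$, $0\le t\le1$. By \eqref{Lam}, this does not vanish at such a solution. All solutions now have $p=0$. We next decrease $s$ to zero, and then deform $p$ to zero in the coefficients. No solution appears on $\pa\cO$.

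The final map $T$ is affine. A solution of the associated homogeneous problem has $\cE=0$ and zero averages, so it vanishes. Hence $T$ has a unique fixed point. It lies in $\cO$ by the last remark of Step 3, and its index is $\pm1$. Thus the coefficient \eqref{med} with $s=1$ is good.

\emph{Step 5: From the medium to a flow.} By Lemma \ref{lem.pers}(a), we may add $\rho_0F(u)$ to $G$, with a small $\rho_0>0$. Then
$$
 G=\rho F_{E_2}(u)+\sum_i\Lambda_i\varphi_i,\qquad\rho=\rho_0+\sum_k\mu_k\varphi_{i(k)},
$$
where the smooth field $E_2(x,p)$ is a convex combination of $0$ and the matrices of the reactions. So $|E_2|\le\eta$.

Let $\bar\rho(p)$ be the mean of $\rho$. Moser's construction \cite{DM} gives diffeomorphisms $\Theta_p$ of $\overline\Omega$ with $\det\na\Theta_p=\rho/\bar\rho$, depending smoothly on $p$ for $|p|\le2$. We extend the family continuously to all $p$. Divide the equation by $\bar\rho$ and change variables by $\Theta_p$. The coefficient keeps the form required in Lemma \ref{lem.newton}, and the right-hand side becomes
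$$
 F_{E_2}(u)+\sum_i\Lambda_i\varphi_i/\rho .
$$
The map $(u,\pi)\mapsto(u\circ\Theta_p^{-1},\pi)$ is a homeomorphism of $\cX\times\R^N$, since smooth functions are dense in $\cX$. It conjugates the two fixed-point maps, with $\lambda$ replaced by $\lambda/\rho$. By the commutativity of the index, the transformed coefficient is good on the image of $\cO$.

For every small $\sigma$, Lemma \ref{lem.newton} now yields a solution $(u,p,\Lambda)$ for the coefficient $\sigma I\otimes\hat A+\psi'\otimes I$, with $\psi'$ compactly supported. Testing with constants in $S^\perp$ gives $\sum_i\Lambda_i\in S$. Hence $\Lambda=\Pi_Z\Lambda=0$. For this value of $p$, the function $u$ is a H\"older continuous weak solution of \eqref{pert}, where $b$ is the flow of $\psi'$. Schauder estimates for the conormal problem and bootstrapping give $u\in C^\infty(\overline\Omega;V)$. By \eqref{mean}, every $z_i$ is a weighted average of $u$. \qed

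\section{The Herding Model -- Proofs}\label{sec.herd}

We prove Theorem \ref{thm.herd}. Fix $s\in(0,1)$, let $u^*=(s,f(s)/\alpha)$, and introduce
$$
 v_1=u_1-s,\qquad v_2=u_2-u_2^*-f'(s)v_1/\alpha .
$$
In these variables, $F'(u^*)$ and $A(u^*)$ become
\begin{equation}\label{A0}
 J=\begin{pmatrix}0&0\\0&-\alpha\end{pmatrix},\qquad
 A_0=(a_{ij})=\begin{pmatrix}1-m&-g\\ a_{21}&\kappa+m\end{pmatrix},
\end{equation}
where $a_{21}$ is determined by $a_{11}a_{22}+ga_{21}=\det A=\kappa+\delta g>0$.

\subsection{Proof of (B1)}

By assumption, $a_{11}a_{22}<0$ and hence $a_{21}>0$. We apply Lemma \ref{lem.dual} to the linear system $(A_0,Jv)$ on $\R^2$.

\emph{Step 1: No entropy.} There is $\xi$ with $\xi_i(A_0\xi)_i<0$ for $i=1,2$. Take $\xi=(t,1)$ if $a_{22}<0$ and $\xi=(1,-t)$ if $a_{11}<0$, with small $t>0$. We choose a symmetric positive definite $Q$ such that the symmetric part $M$ of $JQ-A_0\xi\xi^\top$ is positive definite. For this, take $Q_{22}>0$ small, use $Q_{12}$ to cancel the off-diagonal entry of $M$, and take $Q_{11}$ large.

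Let $h$ be an entropy, $\phi=(L-v\cdot Q^{-1}v)_+$ with $L>0$, and $H=\int\phi^2\dd h''$. Then $\xi\cdot HA_0\xi\ge0$, and integration by parts gives
$$
 \tr(HJQ)=4\int\phi\,h'\cdot Jv\dd v\le0 .
$$
So $\tr(HM)\le0$, which forces $H=0$. As $L$ is arbitrary, $h$ is affine. The inequality $h'\cdot Jv\le0$ on $\R^2$ then shows that $h$ is trivial.

\emph{Step 2: No invariant region.} The real eigenvectors of $A_0^\top$ are the multiples of $(1,t)$ with $a_{21}t^2+(a_{11}-a_{22})t+g=0$. The roots have a positive product. An invariant region is therefore a possibly unbounded polygon whose sides have finite non-zero slopes of one sign. After reflecting $v_1$, we may take the slopes negative.

The condition $\nu\cdot Jv\le0$ means that the upper sides lie in $\{v_2\ge0\}$ and the lower sides in $\{v_2\le0\}$. By the symmetry $v\mapsto-v$, we may assume that there is an upper side. Followed to the right, the upper boundary must end at a vertex with $v_2\ge0$. The lower side ending at this vertex has negative slope, so it contains points with $v_2>0$. This is a contradiction.

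\emph{Step 3: The nonlinear system.} Lemma \ref{lem.dual} gives a complete set for the linearized system. Write it as $\{z_i\}$ in the variables $u-u^*$, and choose finitely many processes that span positively. For small $\eps$, the corresponding processes of the nonlinear system at the points $u^*+\eps z_i$ are defined. After division by $\eps$, they converge to the linear ones as $\eps\to0$. Both systems have $S=\{0\}\times\R$. Hence $\{u^*+\eps z_i\}$ is complete for small $\eps$. We apply Proposition \ref{prop.real} with $\eta=0$ on a small ball around $u^*$. \qed

\subsection{Proof of (B2) and (B3)}

If $f$ is affine, \eqref{A0} holds globally, with $g$ and $m$ evaluated at $u_1$. We have $h=h_0+\frac12v_2^2$ and $h'\cdot F=-\alpha v_2^2$. Let $\beta=a_{11}a_{22}>0$, so that $h_0''=(\det A+\beta)/g^2$. The symmetric part of $h''A_0$ has positive diagonal entries. Its off-diagonal entry is $\frac12(a_{21}-gh_0'')=-\beta/g$. Its determinant is thus $\beta\det A/g^2>0$, which proves (B2).

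Let $u$ be a steady state with $b=0$. Testing the first equation with $\int^{u_1}{\rm d}s/g(s)-u_2$ gives $\na u_2=\na u_1/g(u_1)$. Testing the second one with $r=f(u_1)-\alpha u_2$ then yields
$$
 \int_\Omega r^2\dd x=-\sigma\alpha\int_\Omega\frac{(\kappa+\delta g)(1-m)}{g^2}|\na u_1|^2\dd x .
$$
If $m<1$, it follows that $u$ is constant. This proves (B3). \qed

\section{Outlook}\label{sec.out}

The entropies in this paper satisfy pointwise inequalities and are therefore valid for all $\sigma$. The decay theorem of \cite{JKT} uses, in addition, the convex Sobolev constant of a fixed domain at $\sigma=1$. We do not know whether this domain-dependent form of the method has a converse.

Our flows involve many scales, and the proof gives neither a bound on their size nor the stability of the patterns. The assumption $d\ge3$ is used twice, to keep the tubes disjoint and to keep the Mikado flows disjoint. The planar case is open. It would also be of interest to replace the heterogeneous perturbations in Theorem \ref{thm.iff} by smooth perturbations of $A$ and $F$ that depend on $u$ alone.

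\begin{thebibliography}{99}

\bibitem{All} G.~Allaire. Homogenization and two-scale convergence. \emph{SIAM J. Math. Anal.} 23 (1992), 1482--1518.

\bibitem{AV} S.~Armstrong and V.~Vicol. Anomalous diffusion by fractal homogenization. arXiv:2305.05048.

\bibitem{AL} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.

\bibitem{BMK} Y.~Baouche, R.~Mondal, and C.~Kurzthaler. Impact of Taylor--Aris dispersion on chemical patterns in confined channel flows. arXiv:2611.32737.

\bibitem{BSW} J.~Burczak, L.~Sz\'ekelyhidi Jr., and B.~Wu. Anomalous dissipation and Euler flows. arXiv:2310.02934.

\bibitem{CS} M.~Camar-Eddine and P.~Seppecher. Closure of the set of diffusion functionals with respect to the Mosco-convergence. \emph{Math. Models Methods Appl. Sci.} 12 (2002), 1153--1176.

\bibitem{CJ} X.~Chen and A.~J\"ungel. When do cross-diffusion systems have an entropy structure? \emph{J. Differential Equations} 278 (2021), 60--72.

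\bibitem{CJZ} X.~Chen, A.~J\"ungel, and M.~Zhang. Construction of entropies for cross-diffusion systems. arXiv:2611.06578.

\bibitem{CCS} K.~Chueh, C.~Conley, and J.~Smoller. Positively invariant regions for systems of nonlinear diffusion equations. \emph{Indiana Univ. Math. J.} 26 (1977), 373--392.

\bibitem{DM} B.~Dacorogna and J.~Moser. On a partial differential equation involving the Jacobian determinant. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 1--26.

\bibitem{DS} S.~Daneri and L.~Sz\'ekelyhidi Jr. Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.} 224 (2017), 471--514.

\bibitem{FL} M.~Feinberg and R.~B.~Lavine. Entropy and thermodynamic temperature in nonequilibrium classical thermodynamics as immediate consequences of the Hahn--Banach theorem: I. Existence. arXiv:2308.08636.

\bibitem{GHC} D.~Glasser, D.~Hildebrandt, and C.~Crowe. A geometric approach to steady flow reactors: the attainable region and optimization in concentration space. \emph{Ind. Eng. Chem. Res.} 26 (1987), 1803--1810.

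\bibitem{GD} A.~Granas and J.~Dugundji. \emph{Fixed Point Theory}. Springer, 2003.

\bibitem{Jue} A.~J\"ungel. The boundedness-by-entropy method for cross-diffusion systems. \emph{Nonlinearity} 28 (2015), 1963--2001.

\bibitem{JKT} A.~J\"ungel, C.~Kuehn, and L.~Trussardi. A meeting point of entropy and bifurcations in cross-diffusion herding. \emph{European J. Appl. Math.} 28 (2017), 317--356. arXiv:1504.07555.

\bibitem{Kov} L.~V.~Kovalev. Quasiconformal geometry of monotone mappings. \emph{J. London Math. Soc.} 75 (2007), 391--408.

\bibitem{Rec} L.~Recke. An H-convergence-based implicit function theorem for homogenization of nonlinear non-smooth elliptic systems. arXiv:2605.11976.

\bibitem{Rob} J.~D.~Roberts. Linear model reduction and solution of the algebraic Riccati equation by use of the sign function. \emph{Internat. J. Control} 32 (1980), 677--687.

\bibitem{Roc} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

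\bibitem{Tay} G.~I.~Taylor. Dispersion of soluble matter in solvent flowing slowly through a tube. \emph{Proc. Roy. Soc. London A} 219 (1953), 186--203.

\bibitem{Vas} D.~A.~Vasquez. Chemical instability induced by a shear flow. \emph{Phys. Rev. Lett.} 93 (2004), 104501.

\end{thebibliography}

\end{document}
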